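\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\Csum}{C_{\mathrm{sum}}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\E}{\mathbb E}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\begin{document}
\title{Local Stability of Treating Interference as Noise: An Exact Criterion and the Order of the Stability Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $K$ noninterfering finite-alphabet links, each with positive capacity and no impossible output letter. We determine exactly when treating interference as noise (TIN) attains the sum capacity of every nearby interference channel. The criterion concerns the input letters that meet the capacity conditions with equality, and it requires neither strict positivity nor full row rank. We also determine how the largest such neighborhood shrinks with $K$. For regular links, which are strictly positive and have full row rank, we give an explicit radius of order $K^{-1/2}$ and prove that this order is optimal. The radius previously known was exponentially small in $K$. For $K$ copies of a link that is not regular, the radius is either zero or of order $K^{-1}$ up to logarithmic factors.
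\end{abstract}
\begin{IEEEkeywords}
Interference channel, treating interference as noise, sum capacity, genie-aided converse, less-noisy order, stability radius.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{T}{he} simplest way to operate an interference channel is to let every pair use a point-to-point code and treat interference as noise (TIN). The Han--Kobayashi scheme \cite{HK} can do better by making part of a message decodable at unintended receivers. A basic question is whether such refinements stop raising the sum rate once the interference is weak enough.

For two Gaussian users they do, as shown in \cite{SKC,AV,MK}. The converses give each receiver side information that is both \emph{useful}, meaning that the enlarged channel can be single-letterized, and \emph{smart}, meaning that it adds no rate at the candidate input. Tan and Jafar \cite{TJ} have recently enlarged this Gaussian regime.

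For discrete memoryless channels, Farsani \cite{Farsani} and Liu, Nair, and Xia \cite{LNX} develop genie-aided sum-rate bounds. Sum capacities under degradedness or less-noisy assumptions are found in \cite{ZC,FK}. Nair, Xia, and Yazdanpanah \cite{NXY} show that multiletter inputs can beat the Han--Kobayashi region, so a converse must control dependence across time.

The closest work is that of Qu, Fan, Chen, Wang, and Dong \cite{QFCWD}. They prove that TIN is sum-rate optimal in an explicit total-variation ball around any product of strictly positive links of full row rank. Their radius is at most $2^{-(K-1)/2}$, and they leave the size of the largest ball open. They also note that zero entries can be allowed if the perturbation is required to preserve them.

In this paper, we find the exact hypothesis for this phenomenon and the order of the largest ball. Theorem~\ref{thm:criterion} gives a necessary and sufficient condition for stability under arbitrary small perturbations, including those that fill in zeros. Theorem~\ref{thm:regular} gives an explicit radius of order $K^{-1/2}$ under the hypothesis of \cite{QFCWD}. Theorem~\ref{thm:order} shows that this order is optimal and determines the decay exponent for every other link.

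We take the model, the erasure genie of Section~\ref{sub:regular}, and the total-correlation identity from \cite{QFCWD}. The less-noisy order is due to K\"orner and Marton \cite{KM}, and comparisons with erasure and symmetric channels are studied in \cite{PW,MP}. The improved dependence on $K$ comes from bounding past observations by a channel comparison and the present observation by the Efron--Stein inequality \cite{ES,Steele}, which exploits the independence of the users.

Section~\ref{sec:model} states the results. Section~\ref{sec:converse} proves the converses, Section~\ref{sec:instability} constructs the counterexamples, and Section~\ref{sec:conclusion} lists what remains open.

\emph{Notation:} Alphabets are finite and logarithms are natural. Distributions are row vectors, $\delta_x$ is a point mass, and $p\cdot\phi=\sum_xp(x)\phi(x)$. A channel $A$ is a stochastic matrix with rows $A_x$. Under input $p$, its output law is $pA$ and its mutual information is $I(p;A)$. Relative entropy is $D(\cdot\|\cdot)$. The subscript $-i$ omits user $i$. Gradients on a simplex are taken modulo constant vectors. The letters $c,C$ denote positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

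\section{Problem Definition and Main Results}\label{sec:model}
\subsection{Channel Model and Stability Radius}
A memoryless interference channel $W$ with $K\ge2$ users has input alphabets $\X_i$, output alphabets $\Y_i$, and receiver marginals $W_i(y_i\mid x)$, where $x=(x_1,\dots,x_K)$. Messages are independent, and there is no feedback, cooperation, or cost constraint. Let $\Csum(W)$ be the sum capacity under vanishing average error probability. For a product input $p=(p_1,\dots,p_K)$, let $A_i^p$ be the channel from $\X_i$ to $\Y_i$ obtained by averaging $W_i$ over $p_{-i}$. Put
\begin{equation}
 F_W(p)=\sum_{i=1}^KI(p_i;A_i^p),\qquad F_W^*=\max_pF_W(p).
\end{equation}
Random coding gives $\Csum(W)\ge F_W^*$. We say that \emph{TIN is optimal} for $W$ if equality holds.

A \emph{link} is a point-to-point channel with positive capacity and no all-zero column. A \emph{reference} is a tuple $\mathbf V=(V_1,\dots,V_K)$ of links. Following \cite{QFCWD}, we use the distance
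\begin{equation}
 d(W,\mathbf V)=\max_{i,x}\tfrac12\|W_i(\cdot\mid x)-V_i(\cdot\mid x_i)\|_1 .
\end{equation}
\begin{definition}[Stability radius]
The radius $\eps^*(\mathbf V)$ is the supremum of those $\eps\in[0,1]$ for which TIN is optimal whenever $d(W,\mathbf V)\le\eps$. The reference is \emph{stable} if $\eps^*(\mathbf V)>0$. For $K$ copies of one link $V$ we write $\eps_K^*(V)$.
\end{definition}

\subsection{Tight Letters and Regular Links}
A link $V$ of capacity $\sC$ has a unique capacity-achieving output law $\nu$, and $D(V_x\|\nu)\le\sC$ for all $x$ \cite[Sec.~4.5]{Gallager}. In particular, $\nu$ is strictly positive. Call a letter $x$, and its row, \emph{tight} if $D(V_x\|\nu)=\sC$. An input achieves capacity exactly when it is supported on tight letters and has output $\nu$. If the tight rows are linearly independent, there is only one such input $p^\circ$. A tight letter with $p^\circ(x)=0$ is then called \emph{idle}.

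A link is \emph{regular} if it is strictly positive and has full row rank. For a reference of regular links, let
\begin{equation}
 \alpha=\min_{i,x,y}V_i(y\mid x),\qquad
 \sigma=\min_i\min_{\|v\|_2=1}\|vV_i\|_2,\qquad n=\max_i|\X_i|.
\end{equation}
Then $0<\alpha\le1/2$ and $0<\sigma\le1$.

\subsection{Exact Stability Criterion}
\begin{theorem}[Characterization of stability]\label{thm:criterion}
A reference $\mathbf V$ is stable if and only if both of the following hold.
\begin{enumerate}
\item[(A)] The tight rows of each link are linearly independent.
\item[(B)] There are no indices $i\ne j$ such that $V_j$ has an idle letter and $V_i$ has a zero in a tight row.
\end{enumerate}
In that case $\eps^*(\mathbf V)\ge c/(K\ln K)$, where $c>0$ depends only on the set of distinct links in $\mathbf V$.
\end{theorem}

\begin{corollary}\label{cor:generic}
Every reference with binary inputs is stable. For any alphabet sizes, the stable references contain an open dense set.
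\end{corollary}

The corollary covers noiseless binary links, binary erasure links, and Z-links. It also covers typical links with more inputs than outputs, which are never regular.

Both obstructions occur. Duplicating an input letter of a binary symmetric link violates (A). For (B), take the rows
\begin{equation}\label{eq:idleexample}
 (0.4,0.2,0.4),\qquad(0.2,0.4,0.4),\qquad(z,z,1-2z),
\end{equation}
with $z\in(0,0.3)$ chosen so that all three have the same divergence from $(0.3,0.3,0.4)$. This link is regular and its third letter is idle. Together with a noiseless binary link it forms an unstable reference, although both links have full row rank.

\subsection{Order of the Stability Radius}
\begin{theorem}[Explicit radius]\label{thm:regular}
If all links are regular, then TIN is optimal for every $W$ with
\begin{equation}\label{eq:radius}
 d(W,\mathbf V)\le\min\left\{\frac\alpha6,\ \frac\sigma{11}\sqrt{\frac{\alpha}{n(K-1)}}\right\}.
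\end{equation}
\end{theorem}

The closed-form radius of \cite{QFCWD} decays exponentially in $K$ and is at most of order $\sigma^2$, although its constants can be better for small $K$. The second term in \eqref{eq:radius} has the right order in $K$, $\sigma$, and $\alpha$ simultaneously.

\begin{proposition}\label{prop:sharp}
There are absolute constants $c,C$ with the following property. For $0<\alpha,\sigma\le c$ and $K\ge\max\{5,C\sigma^2/\alpha\}$, some reference of regular binary links with these parameters has $\eps^*\le C\sigma\sqrt{\alpha/K}$.
\end{proposition}

The first term cannot be dropped either. By Theorem~\ref{thm:criterion}, the link \eqref{eq:idleexample} together with the link with rows $(1-\alpha,\alpha)$ and $(1/2,1/2)$ has $\eps^*\le\alpha$.

\begin{theorem}[Trichotomy]\label{thm:order}
Let $V$ be any link. The following hold for all $K\ge2$, with constants depending only on $V$.
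\begin{enumerate}
\item[(i)] If $V$ is regular, then $\eps_K^*(V)\asymp K^{-1/2}$.
\item[(ii)] If the tight rows of $V$ are dependent, or $V$ has both an idle letter and a zero in a tight row, then $\eps_K^*(V)=0$.
\item[(iii)] In every other case, $c/(K\ln K)\le\eps_K^*(V)\le C(\ln K)/K$.
\end{enumerate}
\end{theorem}

Thus, for identical links, regularity is exactly the condition for a radius of order $K^{-1/2}$.

\section{Proof of the Sum-Capacity Guarantees}\label{sec:converse}
Let $X_1^N,\dots,X_K^N$ be independent input sequences, and let $p^{(t)}$ be the tuple of their marginals at time $t$. By Fano's inequality, TIN is optimal if we always have
\begin{equation}\label{eq:goal}
 \sum_iI(X_i^N;Y_i^N)\le NF_W^*.
\end{equation}
In both proofs below, the genie at time $t$ is chosen as a function of $p^{(t)}$.

\subsection{Divergence and Single-Letterization Estimates}\label{sub:estimates}
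A zero-sum vector satisfies $\|v\|_2^2\le\frac12\|v\|_1^2$. Pinsker's inequality and Taylor's formula therefore give
\begin{equation}\label{eq:kl}
 \|P-Q\|_2^2\le\tfrac12\|P-Q\|_1^2\le D(P\|Q)\le\frac{\|P-Q\|_2^2}{2b},
\end{equation}
where the last bound assumes that all entries of $P$ and $Q$ are at least $b$.

On an alphabet of size at most $n$, let the \emph{smoothing channel} $R_j$ replace its input by a uniform letter with probability $\vartheta=1/(4K-3)$ and keep it otherwise. Each row of $R_j^{-1}$ has $\ell_1$ norm at most $(1+\vartheta)/(1-\vartheta)=1+1/(2K-2)$. If $R$ is a tensor product of $K-1$ such channels, it follows that $\|v\|_1\le\sqrt e\,\|vR\|_1$ for every $v$. Also, the entries of $R_j$ are at least $\vartheta/n$, and $R_j$ multiplies zero-sum vectors by $1-\vartheta$. By \eqref{eq:kl},
\begin{align}
 \|P-Q\|_1^2&\le2e\,D(PR\|QR),\label{eq:smoothlower}\\
 D(pR_j\|p'R_j)&\le2n(K-1)\|p-p'\|_2^2.\label{eq:smoothupper}
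\end{align}
In \eqref{eq:smoothlower}, $P$ and $Q$ need not be product laws.

The next lemma is standard; see \cite{KM,CK,PW}. Appendix~\ref{app:single} gives a proof.

\begin{lemma}[Single-letterization]\label{lem:single}
Let $A^N$ and $B^N$ be the outputs of memoryless, possibly time-varying channels $\mathsf A_t$ and $\mathsf B_t$ with an arbitrary common input sequence $X^N$.
\begin{enumerate}
\item[(a)] Let $\beta\in[0,1]$. If $\beta H(P\mathsf A_t)-H(P\mathsf B_t)\le P\cdot g_t$ for all $P$ and $t$, then $\beta H(A^N)-H(B^N)\le\sum_t\E g_t(X_t)$.
\item[(b)] If $D(P\mathsf A_t\|Q\mathsf A_t)\ge D(P\mathsf B_t\|Q\mathsf B_t)$ for all $P,Q,t$, then $I(U;A^N)\ge I(U;B^N)$ whenever $U-X^N-(A^N,B^N)$ is a Markov chain.
\end{enumerate}
\end{lemma}

\subsection{Regular Links: Proof of Theorem~\ref{thm:regular}}\label{sub:regular}
Let $\eps$ be the right side of \eqref{eq:radius}, and put $b=\alpha-3\eps$, $s=\sigma-\sqrt{2n}\,\eps$, and $\kappa=2\eps^2/b$. Then $b\ge\alpha/2$ and $s\ge10\sigma/11$, so
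\begin{equation}\label{eq:kappa}
 \kappa\le\frac{s^2}{25n(K-1)}.
\end{equation}

\subsubsection{The genie}
Put $B_{i,t}=A_i^{p^{(t)}}$ and $G_{i,t}(y\mid x)=2W_i(y\mid x)-B_{i,t}(y\mid x_i)$. The latter is a channel with entries at least $b$. A fair coin decides whether $Y_{i,t}$ is drawn from $B_{i,t}$ or from $G_{i,t}$, which reproduces $W_i$. Let $Z_{i,t}$ consist of $Y_{i,t}$ and the coin. Let $T_{i,t}$ equal $Y_{i,t}$ in the first case and an erasure in the second. Its channel $\mathsf T_{i,t}$ depends on $x_i$ alone. Since $B_{i,t}-V_i$ has Frobenius norm at most $\sqrt{2n}\,\eps$, \eqref{eq:kl} gives
\begin{equation}\label{eq:Tlower}
 D(p\mathsf T_{i,t}\|p'\mathsf T_{i,t})\ge\tfrac12s^2\|p-p'\|_2^2.
\end{equation}

Averaging $G_{i,t}$ over $p^{(t)}_{-i}$ gives $B_{i,t}$. Hence $\sum_iI(X_{i,t};Z_{i,t})=F_W(p^{(t)})$. Write $\TC(A^N)=\sum_tI(A_t;A^{t-1})$ for total correlation. Because $H(Z_{i,t}\mid X_i^N)=H(Z_{i,t}\mid X_{i,t})$,
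\[
 I(X_i^N;Z_i^N)=\sum_tI(X_{i,t};Z_{i,t})-\TC(Z_i^N)+\TC(Z_i^N\mid X_i^N).
\]
Data processing gives $\TC(Z_i^N)\ge\TC(T_i^N)$. So \eqref{eq:goal} follows by summing over $i$ once we prove
\begin{equation}\label{eq:TCgoal}
 \TC(Z_i^N\mid X_i^N)\le\frac1{K-1}\sum_{j\ne i}\TC(T_j^N).
\end{equation}

\subsubsection{Replacing the past}
Fix $i$ and condition on $X_i^N=x_i^N$, which does not change the law of the other inputs. Drop the index $i$, and let $G_t$ and $L_t$ be the channels from $x_{-i}$ given by $G_{i,t}$ and by $Z_{i,t}$. For a zero-sum vector $v$, the terms that do not depend on $x_{-i}$ cancel, so
\begin{equation}\label{eq:Gnorm}
 \|vG_t\|_2\le2\sqrt2\,\eps\|v\|_1.
\end{equation}
Consequently,
\begin{equation}\label{eq:Lupper}
 D(PL_t\|QL_t)=\tfrac12D(PG_t\|QG_t)\le\frac{\|(P-Q)G_t\|_2^2}{4b}\le\kappa\|P-Q\|_1^2.
\end{equation}

Pass each $X_{j,t}$, $j\ne i$, through its smoothing channel. Reveal all $K-1$ results with probability $\eta=2e\kappa\le1$, and erase all of them otherwise. Call the outcome $\Xi_t=(\Xi_{j,t})_{j\ne i}$. By \eqref{eq:smoothlower} and \eqref{eq:Lupper}, its channel dominates $L_t$ in the sense of Lemma~\ref{lem:single}(b). By \eqref{eq:kappa}, $2\eta n(K-1)\le4es^2/25<s^2/2$. So \eqref{eq:smoothupper} and \eqref{eq:Tlower} show that $\mathsf T_{j,t}$ dominates the channel of $\Xi_{j,t}$. Therefore
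\begin{equation}\label{eq:past}
 I(Z_t;Z^{t-1})\le I(Z_t;\Xi^{t-1}),\qquad
 I(T_{j,t};\Xi_j^{t-1})\le I(T_{j,t};T_j^{t-1}).
\end{equation}

\subsubsection{Bounding the present}
Let $\pi_j$ be the conditional law of $X_{j,t}$ given $\Xi_j^{t-1}$, and write $p_j=p_j^{(t)}$. Given the erasure pattern, the pairs $(X_j^N,\Xi_j^{t-1})$ are independent across $j$. Thus the conditional law of $X_{-i,t}$ given $\Xi^{t-1}$ is $\bigotimes_j\pi_j$. Moreover, given the pattern, the $\pi_j$ are independent with means $p_j$.

The Efron--Stein inequality states that a vector-valued function $f$ of independent variables satisfies $\E\|f-\E f\|_2^2\le\sum_j\E\|f-\E_jf\|_2^2$, where $\E_j$ averages the $j$th variable only. Apply it, for each pattern, to $f=(\bigotimes_j\pi_j)G_t$. Here $f-\E_jf$ is the image under $G_t$ of a zero-sum vector of $\ell_1$ norm $\|\pi_j-p_j\|_1$. Using \eqref{eq:Lupper}, \eqref{eq:Gnorm}, and \eqref{eq:Tlower} in turn,
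\[
 I(Z_t;\Xi^{t-1})\le\frac{\E\|f-\E f\|_2^2}{4b}
 \le\kappa\sum_{j\ne i}\E\|\pi_j-p_j\|_1^2
 \le\frac{2\kappa n}{s^2}\sum_{j\ne i}I(T_{j,t};\Xi_j^{t-1}).
\]
The last coefficient is less than $1/(K-1)$. Combining this with \eqref{eq:past} and summing over $t$ proves \eqref{eq:TCgoal} and the theorem.\hfill$\square$

\subsection{General Links: Sufficiency in Theorem~\ref{thm:criterion}}\label{sub:general}
Assume (A) and (B). Constants in this subsection depend only on the set of distinct links. Let $d(W,\mathbf V)\le\eps=c_0/(K\ln K)$ and $\omega=\eps\ln(1/\eps)$. By choosing $c_0$ small, we make $K\eps\le K\omega$ as small as needed, uniformly in $K$. Continuity of entropy gives, for every product input $q$,
\begin{equation}\label{eq:continuity}
 \Bigl|F_W(q)-\sum_iI(q_i;V_i)\Bigr|\le CK\omega.
\end{equation}

Let $S_j$ be the tight set of $V_j$ and $S=\prod_jS_j$. Call $q$ \emph{admissible} if each $q_j$ is supported on $S_j$ and $\|q_j-p_j^\circ\|_1\le2\rho$. Choose $\rho,\gamma>0$ so small that every admissible $q$ satisfies $q_j\ge p_j^\circ/2$ and
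\begin{equation}\label{eq:slack}
 D(V_{j,x}\|q_jV_j)\le I(q_j;V_j)-\gamma\qquad(x\notin S_j).
\end{equation}
Call time $t$ \emph{near} if $\|p_j^{(t)}-p_j^\circ\|_1\le\rho$ for all $j$. At near times let $q_j^{(t)}$ be $p_j^{(t)}$ conditioned on $S_j$. At other times let $q^{(t)}=p^\circ$. Every $q^{(t)}$ is admissible. We omit $t$ in single-letter statements.

\subsubsection{A genie that tolerates zeros}
Let $\Lambda$ be the channel on $\Y_i$ that keeps its input with probability $1/2$ and otherwise outputs a uniform letter. With $B_i=A_i^q$, define $Z_i=(Y_i,T_i)$ by
\[
 L_i(y,y'\mid x)=W_i(y\mid x)\Lambda(y'\mid y)
 +V_i(y\mid x_i)\bigl[(B_i\Lambda)(y'\mid x_i)-(W_i\Lambda)(y'\mid x)\bigr].
\]
Put $L_i^\circ(y,y'\mid x_i)=V_i(y\mid x_i)\Lambda(y'\mid y)$. The correction term vanishes wherever $L_i^\circ$ does. Hence, entrywise,
\begin{equation}\label{eq:Lclose}
 |L_i-L_i^\circ|\le C\eps,\qquad L_i\ge(1-C\eps)L_i^\circ\ge0.
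\end{equation}
The $Y_i$-marginal of $L_i$ is $W_i$. The $T_i$-marginal is $\mathsf T_i=B_i\Lambda$, which depends only on $x_i$. The average of $L_i$ over $q_{-i}$ is $\bar L_i(y,y'\mid x_i)=B_i(y\mid x_i)\Lambda(y'\mid y)$. So $I(X_i;Z_i)=I(X_i;Y_i)$ under $q$, and $\mu_i=q_i\bar L_i$ has entries at least $c$.

Let $\Pi_j$ fix the letters of $S_j$ and send all other letters to one letter of $S_j$. By (A) and the invertibility of $\Lambda$, we have $\|v\mathsf T_j\|_1\ge c\|v\|_1$ for $v$ supported on $S_j$. Since $\|p_j\Pi_j-p_j\|_1=2p_j(S_j^c)$, Pinsker's inequality gives, for every $p_j$,
\begin{equation}\label{eq:injective}
 \|p_j\Pi_j-q_j\|_1^2\le C\bigl[D(p_j\mathsf T_j\|q_j\mathsf T_j)+p_j(S_j^c)\bigr].
\end{equation}

\subsubsection{Two single-letter comparisons}
Fix a receiver $i$. We define channels $M_j$ for $j\ne i$, and a number $\eta$, according to two cases. The constant $C_1$ is chosen large.
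\begin{itemize}
\item \emph{Case I: the tight rows of $V_i$ are strictly positive.} Let $M_j$ be $\Pi_j$ followed by smoothing on $S_j$, and let $\eta=C_1\eps^2$.
\item \emph{Case II: a tight row of $V_i$ has a zero.} Let $M_j=\Pi_j$ and $\eta=C_1\eps$. By (B), $q_j\ge c$ on $S_j$ for every $j\ne i$.
\end{itemize}
In both cases,
\begin{equation}\label{eq:comparisonone}
 \eta D(p_jM_j\|q_jM_j)\le C\eps\bigl[D(p_j\mathsf T_j\|q_j\mathsf T_j)+p_j(S_j^c)\bigr].
\end{equation}
This follows from \eqref{eq:injective}, using \eqref{eq:smoothupper} and $K\eps\le1$ in Case I, and the bound of $D$ by the $\chi^2$-divergence in Case II.

For a large constant $C_2$, define
\[
 g_i(x)=\begin{cases}
 \sum_zL_i(z\mid x)\ln\bar L_i(z\mid x_i),&x\in S,\\
 -H(L_i^\circ(\cdot\mid x_i))+C_2\omega,&x\notin S.
 \end{cases}
\]
This is finite. Indeed, in Case I the tight rows of $\bar L_i$ are positive, and in Case II the law $Q=\prod_{j\ne i}q_j$ is positive on $S_{-i}$. By \eqref{eq:Lclose}, every mixture of the laws $L_i(\cdot\mid x_i,x_{-i})$ has entropy within $C\omega$ of $H(L_i^\circ(\cdot\mid x_i))$. Since cross-entropy is at least entropy, the second formula bounds $g_i$ from above on $S$ as well.

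Fix $x_i$, let $L$ be the resulting channel from $x_{-i}$, and put $M=\bigotimes_{j\ne i}M_j$. We claim that every law $P$ on $\X_{-i}$ satisfies
\begin{equation}\label{eq:comparisontwo}
 -H(PL)\le P\cdot g_i(x_i,\cdot)+\eta D(PM\|QM).
\end{equation}
For $x_i\notin S_i$ this follows from the entropy estimate just noted. For $x_i\in S_i$, write $P=(1-s)P'+sP''$, with $P'$ on $S_{-i}$ and $P''$ on its complement. Concavity of entropy gives
\[
 -H(PL)\le(1-s)\bigl[P'\cdot g_i(x_i,\cdot)+D(P'L\|QL)\bigr]-sH(P''L).
\]
It therefore suffices to show
\begin{equation}\label{eq:conditionedpart}
 (1-s)D(P'L\|QL)\le\eta D(PM\|QM)+C\eps s,
\end{equation}
because the last term is absorbed by the choice of $C_2$. Let $\widetilde P$ be the image of $P$ under $\bigotimes_j\Pi_j$, so that $\widetilde P\ge(1-s)P'$.

In Case I, the entries of $L$ are at least $c$. By \eqref{eq:kl} and \eqref{eq:Lclose},
\[
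 D(P'L\|QL)\le C\eps^2\|P'-Q\|_1^2\le C\eps^2\bigl(\|\widetilde P-Q\|_1^2+s\bigr).
\]
Now \eqref{eq:smoothlower} gives \eqref{eq:conditionedpart}.

In Case II, \eqref{eq:Lclose} expresses $L$ as a mixture of a constant channel and another channel of weight $C\eps$. Convexity and data processing give $D(P'L\|QL)\le C\eps D(P'\|Q)$. Let $\psi(u)=u\ln u-u+1$. For $u,v\ge0$,
\[
 \psi(u)\le2\psi(u+v)+2v.
\]
For $u\ge1$ this follows from monotonicity. For $u<1$, use $\psi(u)\le(1-u)^2\le(1-u-v)_+^2+2v$ and $(1-z)_+^2\le2\psi(z)$. Take $u=(1-s)P'/Q$ and $u+v=\widetilde P/Q$, and average under $Q$. This gives
\[
 (1-s)D(P'\|Q)+\psi(1-s)\le2D(\widetilde P\|Q)+2s.
\]
As $\psi\ge0$, this proves \eqref{eq:conditionedpart} and hence \eqref{eq:comparisontwo}.

\subsubsection{Passing to sequences}
For an output sequence $A^N$, let $\sD(A^N)$ be the divergence of its law from the product law that it would have under independent inputs $q^{(1)},\dots,q^{(N)}$. Put $s_{j,t}=p_j^{(t)}(S_j^c)$. Let $\Xi_t=(\Xi_{j,t})_{j\ne i}$ reveal the entire output of $M$ with probability $\eta$ and erase it otherwise.

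A divergence from a fixed positive law is a negative entropy plus a linear term. We may therefore apply Lemma~\ref{lem:single}(a) to \eqref{eq:comparisontwo} with $\beta=1$, conditionally on $X_i^N$, and to \eqref{eq:comparisonone} with $\beta=C\eps$. The results are
\[
 -H(Z_i^N\mid X_i^N)\le\sum_t\E g_{i,t}(X_t)+\sD(\Xi^N),\qquad
 \sD(\Xi_j^N)\le C\eps\Bigl[\sD(T_j^N)+\sum_ts_{j,t}\Bigr].
\]
The users are independent given the erasure pattern, so $\sD(\Xi^N)=\sum_{j\ne i}\sD(\Xi_j^N)$. We also have
\[
 H(Z_i^N)=-\sum_t\E\ln\mu_{i,t}(Z_{i,t})-\sD(Z_i^N),\qquad
 \sD(Z_i^N)\ge\sD(T_i^N)\ge\sum_td_{i,t},
\]
where $d_{i,t}=D(p_i^{(t)}\mathsf T_{i,t}\|q_i^{(t)}\mathsf T_{i,t})$. Define $e_i(x)=g_i(x)-\sum_zL_i(z\mid x)\ln\mu_i(z)$. Summing over receivers and using $CK\eps\le\min\{1/2,\gamma/2\}$, we obtain
\begin{equation}\label{eq:generalblock}
 \sum_iI(X_i^N;Z_i^N)\le\sum_t\sum_i\Bigl[\E e_{i,t}(X_t)+\frac\gamma2s_{i,t}-\frac12d_{i,t}\Bigr].
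\end{equation}

\subsubsection{The bound at each time}
By the construction of $g_i$ and the bound $\mu_i\ge c$,
\begin{equation}\label{eq:energy}
 \E_q\sum_ie_i(X)=F_W(q),\qquad e_i(x)\le D(V_{i,x_i}\|q_iV_i)+C\omega\quad\text{for all }x.
\end{equation}
At a near time, condition on the set $J$ of users whose letters are not tight. The other users then have laws $q_i$. If $J$ is empty, the conditional mean of $\sum_ie_i$ is exactly $F_W(q)$. Otherwise \eqref{eq:continuity}, \eqref{eq:slack}, and \eqref{eq:energy} bound it by
\[
 F_W(q)+CK\omega-\gamma|J|\le F_W(q)-\gamma|J|/2.
\]
Since $\E|J|=\sum_is_i$, this time contributes at most $F_W(q)$ to \eqref{eq:generalblock}.

At any other time $q=p^\circ$, and the same estimates bound the contribution by
\[
 F_W(p^\circ)+CK\omega-\tfrac12\sum_i(\gamma s_i+d_i).
\]
Some user has $\|p_j-p_j^\circ\|_1>\rho$, so \eqref{eq:injective} shows that the last sum is at least $c\rho^2$. The contribution is then at most $F_W(p^\circ)$ once $K\omega$ is small. This proves \eqref{eq:goal}.\hfill$\square$

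\section{Proof of the Instability Results}\label{sec:instability}
Each construction produces two TIN maximizers that differ for user~1 and nearly agree for the others. User~1 can then send extra information through its choice between them. Adding unperturbed links preserves the suboptimality of TIN, so a construction may use fewer than $K$ links. A limit of unstable references is unstable, so in proving instability we may first move the reference slightly.

\subsection{A Common Message and Local Optimization Facts}
\begin{lemma}[Common-message test]\label{lem:common}
Suppose TIN is optimal for $W$ and $p$ maximizes $F_W$. Let $p'=(p_1',p_{-1})$, and let $\nu_i,\nu_i'$ be the output laws under $p,p'$. Call receiver $i$ \emph{affected} if $i=1$ or $A_i^p\ne A_i^{p'}$. Then
\[
 F_W(p')+\min_{i\ \mathrm{affected}}D(\nu_i'\|\nu_i)\le F_W^*.
\]
\end{lemma}
\begin{proof}
Let a binary variable $U$ select $p_1'$ with probability $s$ and $p_1$ otherwise. User~1 uses superposition coding with cloud variable $U$, as in \cite{HK}. Affected receivers decode the cloud first and then their own messages. The others use TIN. This achieves
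\[
 (1-s)F_W(p)+sF_W(p')+\min_{i\ \mathrm{affected}}I(U;Y_i),
\]
which cannot exceed $F_W(p)$. Finally, $I(U;Y_i)/s\to D(\nu_i'\|\nu_i)$ as $s\to0$.
\end{proof}

We will add a linear \emph{price} $p\cdot r$ to the objective $I(p;V)$. Suppose a maximizer $p^\circ$ has strictly positive output $\nu$. The letters that maximize $D(V_x\|\nu)+r(x)$ form the \emph{tight set $S$ for $r$}. If their rows are independent, then $p^\circ$ is the only maximizer, and the Hessian $-\sum_y(hV)(y)^2/\nu(y)$ is negative definite in directions $h$ supported on $S$.

Now take a function that is uniformly close to this objective and $C^2$-close to it near $p^\circ$. Its maximizers are near $p^\circ$. They are supported on $S$ by the first-order conditions, and the function is strongly concave on that part of the simplex. If $G,G'$ are two such functions with maximizers $p,p'$, the first-order condition at $p$ gives
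\begin{equation}\label{eq:mismatch}
 G'(\tilde p)-G'(p)\le\Delta_G\|\tilde p-p\|_2-c\|\tilde p-p\|_2^2,\qquad
 \Delta_G=\|\nabla G'(p)-\nabla G(p)\|_2,
\end{equation}
for all nearby $\tilde p$ on $S$, with gradients restricted to $S$. In particular, $\|p'-p\|_2\le C\Delta_G$ and $G'(p')-G'(p)\le C\Delta_G^2$. The same facts hold for a pair of links.

\begin{lemma}[Reshaping a link]\label{lem:reshape}
Let $S'$ be a set of tight letters of $V$ whose rows contain $\nu$ in their convex hull. Arbitrarily near $V$ there is a strictly positive link with tight set exactly $S'$, with the same rank on $S'$, and with an optimal input of support $S'$.
\end{lemma}
\begin{proof}
Take $\nu'=qV$ near $\nu$, where $q$ has support $S'$. Take $\sC'$ slightly below the least value of $D(V_x\|\nu')$ over tight $x$. Replace each row by $\nu'+\rho_x(V_x-\nu')$ with $\rho_x<1$, so that its divergence from $\nu'$ equals $\sC'$ on $S'$ and is smaller elsewhere. All $\rho_x$ can be taken near $1$. The input proportional to $q(x)/\rho_x$ has output $\nu'$ and is therefore optimal. The affine hull of the rows in $S'$ is unchanged.
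\end{proof}

\subsection{Pairs of Links and Sharpness of the Radius}\label{sub:pairs}
We next couple two copies of a link so that their rate responds to a parameter while their optimal inputs barely move. Let $V$ have independent tight rows, let $p^\circ(x^*)>0$, and choose outputs with $V(y^*\mid x^*)/\nu(y^*)<V(y'\mid x^*)/\nu(y')$. Let $\Delta$ have row $x^*$ equal to $\delta_{y'}-\delta_{y^*}$ and all other rows zero. We treat two cases.
\begin{itemize}
\item[(P)] The tight rows are strictly positive. Put $a=1$ and $A=V$.
\item[(Z)] $V(y^*\mid x^*)=0$. Let $a>0$ be small and put $A=V-a\Delta$.
\end{itemize}
Let $\bar p$ be the optimal input of $A$. Write $A^z=A+z\Delta$ and $\iota(p,z)=I(p;A^z)$. Then
\[
 \partial_z\iota=p(x^*)\sum_y\Delta(y\mid x^*)\ln\frac{A^z(y\mid x^*)}{(pA^z)(y)},\qquad
 \partial_z^2\iota=p(x^*)\sum_{y\in\{y^*,y'\}}\left[\frac1{A^z(y\mid x^*)}-\frac{p(x^*)}{(pA^z)(y)}\right].
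\]
For $p$ near $p^\circ$ and $|z|\le ca$, it follows that
\begin{equation}\label{eq:iota}
 \partial_z\iota\asymp\ln(e/a),\qquad\nabla_p\partial_z\iota=O(\ln(e/a)),\qquad\partial_z^2\iota\asymp1/a,
\end{equation}
with constants independent of $a$. In case (P), the last lower bound uses a second letter of positive mass.

For $0<\eps\le ca$, define a function $w$ on the input alphabet by
\begin{equation}\label{eq:w}
 \bar p\cdot w=1,\qquad\nabla_p\iota(\bar p,\eps)+\eps\,\partial_z\iota(\bar p,\eps)\,w=\nabla_p\iota(\bar p,0).
\end{equation}
By \eqref{eq:iota}, $\|w\|_\infty\le C$. In a \emph{pair with parameter $u$}, each of two receivers sees the channel $A+u\eps w(\tilde x)\Delta$, where $\tilde x$ is the input of its partner. The TIN rate of the pair at $\mathbf p=(p,\tilde p)$ is
\[
 f(u;\mathbf p)=\iota(p,u\eps\,\tilde p\cdot w)+\iota(\tilde p,u\eps\,p\cdot w).
\]

\begin{lemma}\label{lem:pair}
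Let $u,u'$ range over a fixed bounded interval containing $[0,1]$, and let $\eps\le ca$. Then $f(u;\cdot)$ has a unique maximizer $\mathbf p(u)$, with value $f^*(u)$, and $\mathbf p(0)=\mathbf p(1)=(\bar p,\bar p)$. With the inputs fixed at $\mathbf p(u)$, we have $\partial_{u'}^2f\asymp\eps^2/a$, and each receiver's output laws at $u$ and $u'$ differ by at least $c\eps|u-u'|$ in norm. In case (P), with $g=2\partial_z\iota(p^\circ,0)>0$, we also have
\begin{align}
 \partial_{u'}f(u';\mathbf p(u))&=g\eps+O(\eps^2),\label{eq:pairslope}\\
 f^*(u')-f(u';\mathbf p(u))&\le C\eps^4\min\bigl\{|u-u'|,\ |u(1-u)|+|u'(1-u')|\bigr\}^2.\label{eq:pairloss}
\end{align}
\end{lemma}
\begin{proof}
The function $f(u;\cdot)$ differs from $I(p;V)+I(\tilde p;V)$ by $O(\eps)$ in case (P) and by $O(a\ln(1/a))$ in case (Z). By \eqref{eq:iota}, this holds in $C^2$ near $(p^\circ,p^\circ)$ as well as uniformly. So the local facts above apply. Put $\Gamma(u)=\nabla f(u;\bar p,\bar p)-\nabla f(0;\bar p,\bar p)$. Equation \eqref{eq:w} says that $\Gamma(1)=\Gamma(0)=0$, which identifies $\mathbf p(1)$. Near $\bar p$ we have $p\cdot w\ge1/2$. The claims about curvature and output laws now follow from \eqref{eq:iota} and the form of $\Delta$.

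In case (P), $\Gamma''=O(\eps^2)$. Hence $\Gamma'=O(\eps^2)$ and $\Gamma(u)=O(\eps^2|u(1-u)|)$. By \eqref{eq:mismatch}, $\mathbf p(u)-\mathbf p(0)=O(\eps^2|u(1-u)|)$, which gives \eqref{eq:pairslope}. Moreover,
\[
 \nabla f(u';\mathbf p(u))-\nabla f(u;\mathbf p(u))=\Gamma(u')-\Gamma(u)+O\bigl(\eps^3|u-u'|\,|u(1-u)|\bigr).
\]
A second use of \eqref{eq:mismatch} proves \eqref{eq:pairloss}.
\end{proof}

A pair is \emph{driven by} $\phi(X_j)$ if its parameter in each channel use is $\phi(X_j)$ for an outside user $j$. Its TIN rate is then $f(p_j\cdot\phi;\mathbf p)$.

\begin{lemma}\label{lem:vertex}
Let $V_1$ be a strictly positive link and $D_{\max}=\max_{x,x'}D(V_{1,x}\|V_{1,x'})$. For each $x\in\X_1$, attach $k$ pairs driven by $\mathbf1\{X_1=x\}$. If $k\eps^2/a\ge CD_{\max}$, then TIN is not optimal.
\end{lemma}
\begin{proof}
Convexity gives $I(p_1;V_1)\le D_{\max}(1-\|p_1\|_2^2)$. Lemma~\ref{lem:pair} gives $f^*(u)\le(1-u)f^*(0)+uf^*(1)-c\eps^2u(1-u)/a$ on $[0,1]$. Thus the TIN rate is at most
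\[
 k\bigl[(|\X_1|-1)f^*(0)+f^*(1)\bigr]+\bigl(D_{\max}-ck\eps^2/a\bigr)(1-\|p_1\|_2^2).
\]
So every point mass for user~1, with $\bar p$ for everyone else, is a maximizer. Apply Lemma~\ref{lem:common} to two letters with different rows. Every affected receiver has positive divergence, so the inequality of that lemma fails.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $V_1$ be binary symmetric with crossover probability $(1-\sigma)/2$, so that $D_{\max}\le3\sigma^2$. Let the other links have rows $(1-\alpha,\alpha)$ and $(1/2,1/2)$. For small $\alpha,\sigma$ this reference has the stated parameters, and its other links are the matrix $A$ of case (Z) with $a=\alpha$. Apply Lemma~\ref{lem:vertex} with $k=\lfloor(K-1)/4\rfloor$ and $\eps$ a large multiple of $\sigma\sqrt{\alpha/K}$. The assumption on $K$ ensures that $\eps\le c\alpha$.
\end{proof}

In case (P), pairs also implement prices. For fixed $\phi$ and $\lambda>0$, a \emph{bank} $(\phi,\lambda)$ on user $j$ consists of $\lfloor\lambda/(g\eps)\rfloor$ pairs driven by $\phi(X_j)$. It uses $O(1/\eps)$ links, each perturbed by $O(\eps)$. By Lemma~\ref{lem:pair}, its best TIN rate is a constant plus $\lambda p_j\cdot\phi+O(\eps)$. If its inputs are frozen at the optimum for any one value of $p_j$, its rate has gradient $\lambda\phi+O(\eps)$ in $p_j$, and second derivative $\asymp\eps(h\cdot\phi)^2$ in direction $h$.

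In the next two subsections $\eps\to0$ and $\theta_0=\eps\ln(1/\eps)$. All estimates are uniform in a tuning parameter $\theta\in[-\theta_0,\theta_0]$.

\subsection{Dependent Rows}\label{sub:dependent}
Let $V_1$ be strictly positive, and let $r$ be a price with tight set $S$ and optimal output $\nu$. Assume that the rows in $S$ satisfy exactly one linear relation up to scale, that none of them equals $\nu$, and that some optimal input has support $S$. The optimal inputs then form a segment $[p^-,p^+]$ whose interior points have support $S$. The support of $p^+$ contains two letters with different rows. Let $\xi$ be the difference of their point masses.

Consider networks indexed by $\eps$ in which receiver~1 has no interference. Let $\Phi(p_1,p_{-1})$ be the total TIN rate of the other receivers. A \emph{best response} to $p_1$ is a maximizer of $\Phi(p_1,\cdot)$.

\begin{lemma}\label{lem:flat}
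There is $c_1>0$, depending only on $V_1$, with the following property. Let $\phi$ be fixed with $(p^+-p^-)\cdot\phi\ne0$ and $\xi\cdot\phi\ne0$. Let $\chi,\beta>0$ tend to zero with $\eps$, and put $\zeta=c_1\chi\beta(\xi\cdot\phi)^2$. Assume the following for small $\eps$.
\begin{enumerate}
\item[(a)] The function $\max\Phi(p_1,\cdot)$ is a constant plus $p_1\cdot r+O(\eps)$. For every best response $p_{-1}$, the function $\Phi(\cdot,p_{-1})$ has gradient $r+O(\eps)$, and second derivative at least $\chi(h\cdot\phi)^2$ in each direction $h$.
\item[(b)] Suppose $p_1\to p^-$, $q\to p^+$, and $p_{-1}$ is a best response to $p_1$. Then $\max\Phi(q,\cdot)-\Phi(q,p_{-1})\le\zeta$, and replacing $p_1$ by $q$ gives output divergence at least $\beta$ at every affected receiver $i\ne1$.
\end{enumerate}
Then, for small $\eps$, TIN is not optimal for some choice of link~1 within $O(\theta_0)$ of $V_1$.
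\end{lemma}
\begin{proof}
\emph{Creating a tie:} Choose $x_0$ with $p^+(x_0)>p^-(x_0)$. Obtain $V^\theta$ from $V_1$ by adding $\theta(V_{1,x_0}-\nu)$ to row $x_0$. The rows in $S$ keep their affine hull. They therefore satisfy a relation $v^\theta V^\theta=0$ with $v^\theta\to p^+-p^-$. On the segment,
\[
 \partial_\theta I(p_1;V^\theta)\big|_{\theta=0}=p_1(x_0)\bigl[D(V_{1,x_0}\|\nu)+D(\nu\|V_{1,x_0})\bigr],
\]
and the bracket is positive.

By (a), the component $p_1$ of any maximizer of $F=I(p_1;V^\theta)+\Phi$ approaches the segment and is supported on $S$. Its support is not all of $S$, because along $v^\theta$ the first term is affine and the second is strictly convex. Thus $p_1$ approaches $\{p^-,p^+\}$. Since $\eps=o(\theta_0)$, the displayed derivative shows that it approaches $p^\pm$ when $\theta=\pm\theta_0$. The values of $\theta$ with a maximizer near $p^-$, and those with a maximizer near $p^+$, form two nonempty closed sets covering an interval. These sets intersect. Fix a common $\theta$ and maximizers $p,p'$ with $p_1\to p^-$ and $p_1'\to p^+$.

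\emph{Using the tie:} Suppose TIN is optimal, with value $F^*$, and write $D_1(q)=D(qV^\theta\|p_1V^\theta)$. By (b), $F(p_1',p_{-1})\ge F^*-\zeta$. Since $\zeta<\beta$, Lemma~\ref{lem:common} forces $D_1(p_1')\le\zeta$. Put $q_\pm=p_1'\pm2\sqrt{c_1\beta}\,\xi$. These are distributions for small $\eps$. By \eqref{eq:kl},
\[
 D_1(q_\pm)\le C(\zeta+c_1\beta)\le\beta
\]
if $c_1$ is small. Lemma~\ref{lem:common} and (b) now give $\Psi(q_\pm)\le F^*$, where $\Psi(q)=F(q,p_{-1})+D_1(q)$. But $I(q;V^\theta)+D_1(q)$ is linear in $q$, so (a) yields
\[
 \tfrac12[\Psi(q_+)+\Psi(q_-)]\ge\Psi(p_1')+2c_1\chi\beta(\xi\cdot\phi)^2\ge F^*+\zeta.
\]
This is a contradiction.
\end{proof}

With only two users there is no room for a bank. We use the following lemma instead. It is proved in Appendix~\ref{app:direction}.

\begin{lemma}\label{lem:direction}
Arbitrarily near any link there is a strictly positive link $V_2$, with independent tight rows and optimal input $p^\circ$, for which the following holds. There is a matrix $\Delta$ with zero row sums such that $p^\circ\Delta\ne0$ and the function $\iota(p,z)=I(p;V_2+z\Delta)$ satisfies $\partial_z^2\iota(p^\circ,0)>0$, with $\nabla_p\partial_z\iota(p^\circ,0)$ constant on the tight set.
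\end{lemma}

\subsubsection{Necessity of (A)}
Suppose $V_1$ has dependent tight rows. By Carath\'eodory's theorem, some basis of these rows contains $\nu$ in its convex hull. Add one more tight letter and apply Lemma~\ref{lem:reshape}. This puts $V_1$ in the setting above with $r=0$. Take $V_2$ and $\Delta$ from Lemma~\ref{lem:direction}, and let receiver~2 see $V_2+\eps\phi(x_1)\Delta$.

Choose a function $h$ on $\Y_1$ with $\xi V_1\cdot h=1$, and a function $\phi_1$ on $\X_1$ with $(p^+-p^-)\cdot\phi_1=1$. For a small fixed $\kappa>0$, let $\phi(x)=V_{1,x}\cdot h+\kappa\phi_1(x)$, shifted so that $p^-\cdot\phi=0$. Then $p^+\cdot\phi=\kappa$ and $\xi\cdot\phi\ge1/2$.

Condition (a) holds with $\chi=c\eps^2$, and the divergence bound in (b) holds with $\beta=c\eps^2\kappa^2$. Both values of $z$ arising in (b) are $O(\eps\kappa)$. By Lemma~\ref{lem:direction} and \eqref{eq:mismatch}, the best response is $p^\circ+O(\eps^2\kappa^2)$. At that point the gradients for the two values of $z$ differ by $O(\eps^2\kappa^2)$. So the loss in (b) is at most $C\eps^4\kappa^4$. These constants do not depend on $\kappa$, so the loss is below $\zeta\asymp\eps^4\kappa^2$ when $\kappa$ is small. Lemma~\ref{lem:flat} shows that the reference is unstable.

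\subsubsection{Many copies of a rank-deficient link}\label{sub:rankmany}
Let $V$ be strictly positive with independent tight rows but without full row rank. Let $S$ index a basis of all its rows and one more row. Choose $\nu=qV$, different from every row, where $q$ has support $S$. For the price
\begin{equation}\label{eq:price}
 r_{S,\nu}(x)=-D(V_x\|\nu)-\mathbf1\{x\notin S\},
\end{equation}
the objective equals $-D(pV\|\nu)-p(S^c)$. So the setting of Lemma~\ref{lem:flat} holds with $V_1=V$ and $r=r_{S,\nu}$.

Choose $\phi$ with $p^-\cdot\phi=0$, $p^+\cdot\phi=1$, and $\xi\cdot\phi\ne0$. Choose $\lambda,\lambda'>0$ with $\lambda-\lambda'=(p^+-p^-)\cdot r$. Let $\phi'=(r-\lambda\phi)/\lambda'$, shifted so that $p^-\cdot\phi'=1$. Then $p^+\cdot\phi'=0$. Attach the banks $(\phi,\lambda)$ and $(\phi',\lambda')$ to user~1.

Condition (a) holds with $\chi=c\eps$. In (b), the parameter of every pair moves between $o(1)$ and $1+o(1)$. Hence we may take $\beta=c\eps^2$, and \eqref{eq:pairloss} bounds the total loss by $o(\eps^3)=o(\zeta)$. Lemma~\ref{lem:flat} gives a counterexample with $O(1/\eps)$ users at distance $O(\theta_0)$. Taking $\eps=C/K$ proves $\eps_K^*(V)=O((\ln K)/K)$.

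\subsection{An Idle Letter and a Zero}\label{sub:idle}
For $j=1,2$, let $V_j$ be a link with a price $r_j$. Assume that the optimal input $p_j^\circ$ has strictly positive output $\nu_j$ and that the rows in the tight set $S_j$ are independent. Assume also the following.
\begin{itemize}
\item Some $x_0\in S_1$ has $p_1^\circ(x_0)=0$ and a strictly positive row.
\item The support of $p_2^\circ$ contains a letter $x^*$ with $V_2(y^*\mid x^*)=0$ and a letter $x^{**}$ with a strictly positive row.
\item Either $r_1=r_2=0$ and there are no other users, or $|S_1|=2$ and a bank $(r_j,1)$ is attached to user $j$ for $j=1,2$.
\end{itemize}

\begin{lemma}\label{lem:idle}
For small $\eps$, TIN is not optimal after some perturbation of receivers 1 and 2 of size $O(\theta_0)$.
\end{lemma}
\begin{proof}
\emph{The channel:} Let $d$ be a zero-sum vector with $d\cdot\ln(V_{1,x_0}/\nu_1)=1$. Let $\Delta\ne0$ have zero row sums and vanish outside row $x^{**}$. Let $\Delta'$ move unit mass in row $x^*$ from a positive entry to $y^*$. Put
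\[
 w=-\nabla_p\partial_zI(p;V_2+z\Delta)\big|_{p=p_2^\circ,\,z=0}.
\]
We change the two receivers only when $X_1=x_0$. In that case receiver~1 has the row $V_{1,x_0}+(\theta+\eps w(x_2))d$, and receiver~2 has the channel $V_2+\eps\Delta+\eps^2\Delta'$.

Write $\tau=p_1(x_0)$, and let $F$ be the TIN objective. Every maximizer has $p_j\to p_j^\circ$ for $j=1,2$. The first-order conditions, in directions that leave $\tau$ fixed, show that $p_j$ is supported on $S_j$. Near these inputs, the derivative of the rate of receiver~1 with respect to the coefficient of $d$ is $\tau(1+o(1))$. The rate of receiver~2 is a smooth function of $(p_2,\eps\tau,\eps^2\tau)$ plus one singular term from the filled zero. Freezing all other inputs at their values in a maximizer, we can therefore write
\begin{equation}\label{eq:singular}
 F=I(p_1;V_1)+p_1\cdot r_1+E(p_1)+p_2(x^*)\,\eps^2\tau\ln(\eps^2\tau).
\end{equation}
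Here $E$ has bounded second derivatives. Its derivative in a zero-sum direction $h$ on $S_1$ is
\begin{equation}\label{eq:Ederivative}
 h(x_0)(\theta+o(\theta_0))+O(\theta_0\tau\|h\|_1).
\end{equation}
The $O(\eps)$ error from a bank is included in the first term, because then $|S_1|=2$.

\emph{Creating a tie:} If a maximizer has $\tau>0$, mass can be moved both ways between $x_0$ and a letter in the support of $p_1^\circ$. The second derivative of \eqref{eq:singular} in that direction is at least $c\eps^2/\tau-C$. Hence every maximizer has $\tau=0$ or $\tau\ge c\eps^2$. If $\tau=0$, then $p_1=p_1^\circ$. Without banks this holds because $p_1$ then enters $F$ only through $I(p_1;V_1)$, and with banks it holds because $|S_1|=2$.

At $\theta=\theta_0$ no maximizer has $\tau=0$. Indeed, $x_0$ is tight, so moving mass $\eps$ to it changes \eqref{eq:singular} by $\eps\theta_0(1+o(1))>0$. At $\theta=-\theta_0$ no maximizer has $\tau>0$. In the direction $p_1^\circ-p_1$, the concave priced term and the singular term have nonnegative derivatives, while \eqref{eq:Ederivative} equals $\tau\theta_0(1+o(1))>0$. By the closed-set argument of Lemma~\ref{lem:flat}, some $\theta$ has two maximizers $p,p'$ with $p_1=p_1^\circ$ and $\tau:=p_1'(x_0)\ge c\eps^2$.

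\emph{Using the tie:} Start from $p'$ and replace the bank inputs, if any, by those of $p$. By \eqref{eq:pairloss}, this costs at most $C\eps^3(\tau^2+\|p_2'-p_2\|_2^2)$. With these bank inputs, let $G$ and $G'$ be $F$ as a function of the input of user~2, when user~1 uses $p_1$ and $p_1'$ respectively. The contribution of receiver~1 to $\nabla(G'-G)(p_2)$ is $\eps\tau(w+o(1))$. That of receiver~2 is
\[
 -\eps\tau(w+o(1))+O\bigl(\eps^2\tau\ln(1/\eps)\bigr),
\]
where we used $\tau\ge c\eps^2$. The total is $o(\eps\tau)$. By \eqref{eq:mismatch},
\[
 F(p')-F(p_1',p_{-1})\le C\eps^3\tau^2+o(\eps\tau)\|p_2'-p_2\|_2-c\|p_2'-p_2\|_2^2\le o(\eps^2\tau^2).
\]
On the other hand, replacing $p_1$ by $p_1'$ moves the output law of receiver~1 by at least $c\tau$, since its tight rows are independent. It moves the output laws of receiver~2 and of every affected bank receiver by at least $c\eps\tau$. All divergences in Lemma~\ref{lem:common} are thus at least $c\eps^2\tau^2$, so TIN is not optimal.
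\end{proof}

\subsubsection{Necessity of (B)}
Suppose (A) holds, $V_1$ has an idle letter $x_0$, and a tight row $x^*$ of $V_2$ has a zero. Move the tight rows of $V_1$ slightly toward $\nu_1$, keeping their divergences from $\nu_1$ equal. As in Lemma~\ref{lem:reshape}, the tight set and the support of the optimal input are unchanged, and row $x_0$ becomes positive.

Move the tight rows of $V_2$ other than $x^*$ toward $\nu_2$ in the same way, to a level $\sC'$ slightly below its capacity $\sC$. By continuity no new letter becomes tight, so (A) persists. If $x^*$ had positive mass, it still does. If it was idle, then the new link without $x^*$ has capacity $\sC'$ and optimal output $\nu_2$. Since $D(V_{2,x^*}\|\nu_2)=\sC>\sC'$, the optimal input must now use $x^*$. It also uses a second letter, whose row is positive. Lemma~\ref{lem:idle} with zero prices shows that the reference is unstable.

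\subsubsection{Many copies of a link with a zero}\label{sub:zeromany}
Let $V$ have independent, strictly positive tight rows and a zero in some other row $x^*$. Take two tight letters $x_0,x^{**}$. Define $r_1$ by \eqref{eq:price} with $S=\{x_0,x^{**}\}$ and $\nu=V_{x^{**}}$. Define $r_2$ by \eqref{eq:price} with $S=\{x^*,x^{**}\}$ and $\nu=(V_{x^*}+V_{x^{**}})/2$. Lemma~\ref{lem:idle} applies with $V_1=V_2=V$ and banks built from $V$. Again $\eps_K^*(V)=O((\ln K)/K)$.

\subsection{Completion of the Proofs}
\begin{proof}[Proof of Theorem~\ref{thm:criterion} and Corollary~\ref{cor:generic}]
Section~\ref{sub:general} proves sufficiency and the radius bound. Sections~\ref{sub:dependent} and~\ref{sub:idle} prove necessity. A binary-input link has two distinct rows and uses both letters, so (A) and (B) hold for binary inputs. Strictly positive links with independent tight rows also satisfy both conditions. They form an open set by continuity and a dense set by Lemma~\ref{lem:reshape}.
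\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Part (ii) and both lower bounds follow from Theorems~\ref{thm:criterion} and~\ref{thm:regular}. For the upper bounds we may take $K$ large. Let $V$ have $n$ inputs and $m$ outputs, and put $k=\lfloor(K-1)/(2n)\rfloor$.

If $V$ is regular, apply Lemma~\ref{lem:vertex} in case (P) with $V_1=V$ and $\eps=C/\sqrt K$.

In part (iii), suppose first that a tight row has a zero. Then no letter is idle, so case (Z) applies. Obtain $V_1$ by mixing every row of $V$ with the uniform law at weight $a$, so that $D_{\max}\le\ln(m/a)$. With $\eps=ca$, Lemma~\ref{lem:vertex} applies when $a=C(\ln K)/K$ for a large $C$. The resulting channel is at distance $O(a)$. If instead the tight rows are positive, then $V$ either has a zero in another row or is strictly positive and rank-deficient. These cases are settled in Sections~\ref{sub:zeromany} and~\ref{sub:rankmany}.
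\end{proof}

\section{Conclusion}\label{sec:conclusion}
Arbitrarily weak interference can make TIN suboptimal near a product of links for exactly two reasons: dependent tight rows, or an idle letter in one link together with a zero in a tight row of another. When neither occurs, the stability radius is polynomial in $1/K$. For identical links it has order $K^{-1/2}$ in the regular case and is $K^{-1+o(1)}$ in every other stable case.

The logarithmic gap in Theorem~\ref{thm:order}(iii) remains open, as do the best constant and the dependence on $n$ in \eqref{eq:radius}. Our definition of a link excludes channels of zero capacity and channels with an output letter that only the perturbation can produce. We make no claim about such references.

\appendices
\section{Proof of Lemma~\ref{lem:single}}\label{app:single}
Put $U_t=(A^{t-1},B_{t+1}^N)$. Then $(U,U_t)-X_t-(A_t,B_t)$ is a Markov chain. Replacing one coordinate at a time gives
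\[
 H(A^N)-H(B^N)=\sum_t\bigl[H(A_t\mid U_t)-H(B_t\mid U_t)\bigr].
\]
Also $H(B^N)\ge\sum_tH(B_t\mid U_t)$. Hence $\beta H(A^N)-H(B^N)\le\sum_t[\beta H(A_t\mid U_t)-H(B_t\mid U_t)]$. Applying the hypothesis to the conditional laws of $X_t$ given $U_t$ proves (a). Similarly,
\[
 I(U;A^N)-I(U;B^N)=\sum_t\bigl[I(U;A_t\mid U_t)-I(U;B_t\mid U_t)\bigr].
\]
The two informations in each bracket are averages of output divergences over the same pairs of input laws. This proves (b).

\section{Proof of Lemma~\ref{lem:direction}}\label{app:direction}
By Lemma~\ref{lem:reshape}, we may assume that the link $V$ is strictly positive, that its tight rows are independent, and that its optimal input $p$ is positive on the tight set $S$. Let $m$ be the number of outputs and $l_x=\ln(V_x/\nu)$. Note that $|S|\ge2$ and that no $l_x$ with $x\in S$ is constant. Consider matrices $\Delta$ with zero row sums that vanish outside $S$. The gradient condition says that
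\begin{equation}\label{eq:neutral}
 \Delta_x\cdot l_x-V_x\cdot(p\Delta/\nu)\quad\text{does not depend on }x\in S.
\end{equation}
Its solutions form a space $\mathcal N$ of dimension at least $|S|(m-1)-(|S|-1)\ge m-1$.

By the Cauchy--Schwarz inequality,
\[
 \partial_z^2\iota(p,0)=\sum_{x,y}p(x)\frac{\Delta(y\mid x)^2}{V(y\mid x)}-\sum_y\frac{(p\Delta)(y)^2}{\nu(y)}\ge0.
\]
Equality holds only if $\Delta(y\mid x)=V(y\mid x)h(y)$ on $S$ for some $h$ orthogonal to the tight rows. Such matrices form a space of dimension $m-|S|<\dim\mathcal N$. A vector space is not the union of two proper subspaces. So it remains to arrange that $p\Delta$ does not vanish on all of $\mathcal N$.

Suppose it does. Then, for every function $h$ on the outputs, the functional $\Delta\mapsto p\Delta\cdot h$ is a combination of the expressions in \eqref{eq:neutral} with coefficients $u_x$ summing to zero. Comparing the coefficients of $\Delta_x$ gives, modulo constants,
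\begin{equation}\label{eq:dual}
 \frac{u_x}{p(x)}\,l_x=h+\frac{uV}\nu\qquad(x\in S).
\end{equation}
If $h$ is not constant, then $u\ne0$. So the right side is not constant, and the $l_x$ are proportional modulo constants. The tight rows then lie on a one-parameter exponential family through $\nu$. Along this family $D(\cdot\|\nu)$ is strictly monotone on each side of $\nu$, so $|S|=2$. Now $u$ ranges over a line and determines $h$ linearly modulo constants, which forces $m=2$.

Label the tight letters $0$ and $1$. Then \eqref{eq:dual} gives $l_0/p(0)=-l_1/p(1)$ modulo constants. Pair this with the zero-sum vector $p(0)(V_0-\nu)=-p(1)(V_1-\nu)$ and use $D(V_0\|\nu)=D(V_1\|\nu)$. The result is $D(\nu\|V_0)=D(\nu\|V_1)$. For rows $(1-a,a)$ and $(1-b,b)$, the difference of these two divergences is real analytic on the connected set $0<a<b<1$. It is unbounded as $a\to0$ with $b$ fixed, so it is nonzero on a dense set. An arbitrarily small change of the two rows therefore removes the exception, and it leaves the tight set unchanged.

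\end{document}
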